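\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}

\title{A short proof that closed projective special real\\ manifolds are complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cort\'es, Nardmann and Suhr proved that a projective special real manifold is complete if and only if it is closed in the ambient vector space. We deduce this from one algebraic identity, used twice, and the intermediate value theorem. No convexity theory is needed. A second short argument extends the theorem from cubics to homogeneous polynomials of every degree, which answers a question of the same authors.
\end{abstract}

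\section{Introduction}

Let $h$ be a homogeneous polynomial of degree $k\ge2$ on $\R^{n+1}$, where $n\ge1$. (The case $n=0$ is trivial.) By Euler's identity $Dh_x(x)=kh(x)$, the level set $L=\{h=1\}$ is a closed smooth hypersurface. It carries the smooth symmetric tensor field
\[
g=-\tfrac1k\,D^2h\big|_{TL},
\]
called the \emph{centroaffine metric}. A smooth hypersurface $\cH$ contained in $L$ is an open subset of $L$. It is \emph{hyperbolic} if $g$ is positive definite on $\cH$. A \emph{projective special real manifold} is a hyperbolic $\cH$ with $k=3$. We do not assume that $\cH$ is connected. It is \emph{complete} if each component is complete for its Riemannian distance $d$.

\begin{theorem}[Cort\'es--Nardmann--Suhr {\cite[Thm.~2.5]{CNS}}]\label{cubic}
A projective special real manifold $(\cH,g)$ is complete if and only if $\cH$ is closed in $\R^{n+1}$.
\end{theorem}

\paragraph{Previous work.}
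The substantial implication is that closed implies complete. For $n\le2$ it was first obtained by classification \cite{CHM,CDL}. The general proof in \cite{CNS} has four stages:
\begin{enumerate}
\item The cone $U$ over a component of $\cH$ is convex, by the Sacksteder--van Heijenoort theorem and a separate argument for curves (Prop.~1.10).
\item Affine tangent hyperplanes cut $U$ in bounded slices, by comparison with a barrier function (Lemma~1.14).
\item Concavity of $h^{1/(k-\varepsilon)}$ on a slice, for some $\varepsilon\in(0,k)$, implies completeness (Lemma~1.15).
\item For a cubic, $\sqrt h$ is concave on such a slice (proof of Thm.~2.5).
\end{enumerate}
Lindemann gave two more proofs in his thesis (\cite[Props.~4.17 and 5.17]{L1}, cited here after \cite[\S2]{L3}). The proof he presents in \cite{L2} builds on stages 1 and 2. It constructs a compact family of normal forms for the cubic, and deduces that metric balls of a uniform radius are relatively compact.

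For $k\ge4$, completeness of closed hyperbolic $\cH$ was proved in \cite{CNS} for curves and under a generic regularity condition on $\partial U$. The general case is Open Problem~2.10 there, where it is also shown that the argument for cubics does not extend. The problem is recorded as open in \cite{L2,L3}, and I know of no later solution. A related criterion for K\"ahler cones is stated by Magn\'usson \cite[Prop.~4.4]{M}. His length estimate concerns paths along which $h$ tends to $0$ or $\infty$, so it does not apply to paths in $L$.

\paragraph{What is new.}
Section~\ref{sec:cubic} is a complete proof of Theorem~\ref{cubic} that uses none of the four stages and no normal forms. It never considers the cone, its boundary or its slices. The idea is to use the positivity of $g$ both at a base point $p$ and at a moving point $x$. This gives two inequalities that bound $x$ explicitly in terms of $d(p,x)$.

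Section~\ref{sec:general}, which is not needed for Theorem~\ref{cubic}, solves the open problem.

\begin{theorem}\label{general}
In every degree $k\ge2$, a hyperbolic hypersurface $\cH\subset\{h=1\}$ is complete if and only if it is closed in $\R^{n+1}$.
\end{theorem}

The tools are classical. The two inequalities are reverse Cauchy--Schwarz inequalities, familiar for intersection numbers as the Hodge index or Khovanskii--Teissier inequalities. Proving completeness with a proper function of bounded gradient is the method of Gordon \cite{G}. For the easy implication we follow the argument of \cite[Prop.~1.8]{CNS}. No result from the references is assumed.

\section{Proof of Theorem~\ref{cubic}}\label{sec:cubic}

Let $H$ be the symmetric trilinear form with $h(x)=H(x,x,x)$. For $x\in\cH$ we have
\[
T_x\cH=\{v: H(x,x,v)=0\},\qquad g_x(v,w)=-2H(x,v,w).
\]
Write $|\cdot|_x$ for the norm of $g_x$. For any $y\in\R^{n+1}$ the vector $y-H(x,x,y)\,x$ is tangent at $x$, and expanding gives
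\begin{equation}\label{identity}
\big|\,y-H(x,x,y)\,x\,\big|_x^2=2\big(H(x,x,y)^2-H(x,y,y)\big).
\end{equation}

\paragraph{Closed implies complete.}
Components of a closed set are closed, so we may assume that $\cH$ is connected. Fix $p\in\cH$ and define two functions of $x\in\cH$ by
\[
a=H(p,p,x),\qquad b=H(p,x,x).
\]
Identity \eqref{identity}, applied at $p$ and at $x$, reads
\begin{equation}\label{two}
|x-ap|_p^2=2(a^2-b),\qquad |p-bx|_x^2=2(b^2-a).
\end{equation}
Hence $b\le a^2$ and $a\le b^2$. The continuous function $m=\min(a,b)$ therefore satisfies $m\le m^2$, so it takes no value in $(0,1)$. Since $m(p)=1$ and $\cH$ is connected, $a,b\ge1$ everywhere.

For $v\in T_x\cH$ we have
\[
db_x(v)=2H(x,p,v)=2H(x,p-bx,v)=-g_x(p-bx,v).
\]
So $|db|^2=2(b^2-a)\le2b^2$, that is, $|d\log b|\le\sqrt2$. Integrating along paths from $p$, and using \eqref{two} again, we obtain
\begin{equation}\label{bounds}
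b\le e^{\sqrt2\,d(p,x)},\qquad 1\le a\le b^2,\qquad |x-ap|_p\le\sqrt2\,a .
\end{equation}
Here $|\cdot|_p$ is a fixed norm on the fixed subspace $T_p\cH$. Thus $x=ap+(x-ap)$ stays bounded in $\R^{n+1}$ when $d(p,x)$ stays bounded. As $\cH$ is closed, every $d$-Cauchy sequence lies in a compact subset of $\cH$, and so converges.

\paragraph{Complete implies closed.}
Suppose that $q\in\overline{\cH}\setminus\cH$. Then $q$ lies in the manifold $L$, so there is a smooth path $c:[0,1]\to L$ from a nearby point of $\cH$ to $q$. Since $\cH$ is open in $L$, there is a first time $T>0$ with $c(T)\notin\cH$. The function $g(c',c')$ is continuous on $[0,1]$, so $c|_{[0,T)}$ has finite length. For $t_i\uparrow T$, the points $c(t_i)$ thus form a Cauchy sequence in one component of $\cH$, with no limit in $\cH$. \qed

\begin{remark}
Closedness was not used to obtain \eqref{bounds}, so these bounds hold on every connected projective special real manifold. The constant $\sqrt2$ in the exponent is optimal. For $h=x_1^2x_2$, $p=(1,1)$ and $x=(e^s,e^{-2s})$, one finds $g=2\,ds^2$ and $b=(e^{2s}+2e^{-s})/3$.
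\end{remark}

\section{All degrees}\label{sec:general}

We use the same function $b=\frac1kDh_x(p)$. In place of \eqref{two} we use a soft form of Markov's inequality: polynomials of bounded degree that are uniformly bounded on a ball have uniformly bounded coefficients.

Let $\cH$ be a component of $L$ on which $g$ is definite, and fix $p\in\cH$. The map $(r,x)\mapsto rx$ is a homeomorphism $\R_{>0}\times L\to\{h>0\}$, so the cone $U=\R_{>0}\cH$ is a component of $\{h>0\}$. As in \cite{CNS}, consider the function $u=h^{1/k}$ on $U$, which is homogeneous of degree one.

Let $x\in\cH$. Euler's identity gives $Du_x(x)=1$ and $D^2u_x(x,\cdot)=0$. Differentiating $h=u^k$ twice gives
\begin{equation}\label{hess}
\tfrac1kD^2h_x=D^2u_x+(k-1)\,Du_x\otimes Du_x .
\end{equation}
Let $y^\top=y-Du_x(y)\,x$ be the projection of $y$ to $T_x\cH=\ker Du_x$. It follows that
\begin{equation}\label{metric}
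D^2u_x(y,z)=-g_x(y^\top,z^\top)\qquad(y,z\in\R^{n+1}).
\end{equation}
In the splitting $\R p\oplus T_p\cH$, the form $\frac1kD^2h_p$ is block diagonal with blocks $k-1$ and $-g_p$. In particular, $D^2h_p$ is nondegenerate.

\begin{proof}[Proof of Theorem~\ref{general}]
The proof above that complete implies closed works in every degree. For the converse we may assume that $\cH$ is connected. Being open and closed in $L$, it is then a component of $L$. By \eqref{metric} and homogeneity, $D^2u\le0$ on $U$.

\smallskip\noindent
\emph{Step 1: $U$ is convex.} This is a standard continuity argument. Fix $x\in U$. The set $S=\{y\in U:[x,y]\subset U\}$ is open and contains $x$. Suppose that $y_i\in S$ and $y_i\to y\in U$. Since $u$ is concave on $[x,y_i]$, we have $h\ge\min(h(x),h(y_i))$ on that segment. In the limit, $h\ge\min(h(x),h(y))>0$ on $[x,y]$, so $[x,y]$ lies in the component $U$. Thus $S$ is also closed in $U$, and $S=U$.

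Hence $u$ is a concave function on a convex cone, and
\begin{equation}\label{tangent}
0<u(y)\le u(x)+Du_x(y-x)=Du_x(y)\qquad(x\in\cH,\ y\in U).
\end{equation}
In particular, $b=b(x):=Du_x(p)\ge1$ on $\cH$.

\smallskip\noindent
\emph{Step 2: $b$ controls all derivatives of $h$.} Fix a closed Euclidean ball $K\subset U$ of positive radius centred at $p$. Let $x\in\cH$ and $y\in K$. Then $2p-y\in K$, so \eqref{tangent} gives $Du_x(y)<2b$. Also $x+y/b$ lies in the convex cone $U$, so \eqref{tangent} gives
\[
0<u(x+y/b)\le1+Du_x(y)/b<3 .
\]
The polynomials $P_x(y)=h\big(x+y/b(x)\big)$, for $x\in\cH$, therefore satisfy $\sup_K|P_x|\le3^k$. Now $\sup_K|\cdot|$ is a norm on the finite-dimensional space of polynomials of degree at most $k$. So the coefficients of $P_x$ are bounded independently of $x$. The $j$th derivative of $P_x$ at $0$ is $b^{-j}D^jh_x$. Hence there is a constant $C$ such that, in Euclidean norms,
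\begin{equation}\label{markov}
\|D^jh_x\|\le C\,b(x)^j\qquad(x\in\cH,\ 0\le j\le k).
\end{equation}

\smallskip\noindent
\emph{Step 3: take $j=2$ and $j=k-1$.} For $v\in T_x\cH$ we have $db_x(v)=D^2u_x(p,v)=-g_x(p^\top,v)$. By \eqref{metric}, \eqref{hess} and the case $j=2$ of \eqref{markov},
\[
|db|^2=-D^2u_x(p,p)=(k-1)b^2-\tfrac1kD^2h_x(p,p)\le A^2b^2
\]
for a constant $A>0$. Since $b(p)=1$, this gives $b(x)\le e^{A\,d(p,x)}$.

The map $z\mapsto D^{k-1}h_z$ is linear, and it is injective. Indeed, let $H$ be the symmetric $k$-linear form of $h$. If $D^{k-1}h_z=k!\,H(z,\cdot,\dots,\cdot)$ vanishes, then so does $D^2h_p(z,\cdot)=k(k-1)H(z,p,\dots,p,\cdot)$, and hence $z=0$. The case $j=k-1$ of \eqref{markov} therefore gives a constant $C'$ with
\[
\|x\|\le C'\,b(x)^{k-1}\le C'e^{(k-1)A\,d(p,x)}\qquad(x\in\cH).
\]
As $\cH$ is closed, every $d$-Cauchy sequence lies in a compact subset of $\cH$, and so converges.
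\end{proof}

Open Problem~2.10 of \cite{CNS} asks whether every component of $L$ on which $g$ is \emph{definite} is complete. So it also includes the negative definite case, with metric $-g$. The following proposition settles that case. Together with Theorem~\ref{general}, it shows that the answer is yes for all $n$ and $k$.

\begin{proposition}
A component $\cH$ of $L$ on which $g$ is negative definite is compact.
\end{proposition}

\begin{proof}
Now \eqref{metric} gives $D^2u\ge0$ on $U$. Extend $u$ by zero outside $U$. The extension is continuous because $h=0$ on $\partial U$. It is also convex. To see this, take a segment, and let $\ell\ge0$ be the affine function on it that agrees with $u$ at its ends. On a maximal interval where $u>\ell$, the function $u$ would be positive, hence convex, and equal to $\ell$ at both endpoints. This is impossible.

Thus $Z=\R^{n+1}\setminus U=\{u\le0\}$ is a closed convex cone. Let $z\in\partial U=\partial Z$. A supporting hyperplane at $z$ gives a linear form $\lambda\ne0$ with $\lambda(z)=0$ and $\lambda\le0$ on $Z$. If $\lambda(x)>0$ and $t\ge0$, then $x+tz\in U$, and convexity and homogeneity give
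\[
0<u(x+tz)\le u(x)+t\,u(z)=u(x).
\]
So the polynomial $t\mapsto h(x+tz)$ is bounded on $[0,\infty)$, and is therefore constant. Hence $Dh_x(z)=0$ for all $x$ in an open half-space, and so for all $x$. Differentiating at $p$ gives $D^2h_p(z,\cdot)=0$, so $z=0$.

We have shown that $\partial U\subset\{0\}$. As $\R^{n+1}\setminus\{0\}$ is connected, it equals $U$. So $\cH$ is the image of the unit sphere under the continuous map $y\mapsto y/u(y)$.
\end{proof}

\begin{thebibliography}{CHM}

\bibitem[CDL]{CDL} V.~Cort\'es, M.~Dyckmanns and D.~Lindemann, \emph{Classification of complete projective special real surfaces}, Proc.\ London Math.\ Soc.\ \textbf{109} (2014); arXiv:1302.4570.

\bibitem[CHM]{CHM} V.~Cort\'es, X.~Han and T.~Mohaupt, \emph{Completeness in supergravity constructions}, Comm.\ Math.\ Phys.\ \textbf{311} (2012), 191--213; arXiv:1101.5103.

\bibitem[CNS]{CNS} V.~Cort\'es, M.~Nardmann and S.~Suhr, \emph{Completeness of hyperbolic centroaffine hypersurfaces}, Comm.\ Anal.\ Geom.\ \textbf{24} (2016), 59--92; arXiv:1407.3251.

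\bibitem[G]{G} W.~B.~Gordon, \emph{An analytical criterion for the completeness of Riemannian manifolds}, Proc.\ Amer.\ Math.\ Soc.\ \textbf{37} (1973), 221--225.

\bibitem[L1]{L1} D.~Lindemann, \emph{Structure of the class of projective special real manifolds and their generalisations}, doctoral thesis, Universit\"at Hamburg, 2018.

\bibitem[L2]{L2} D.~Lindemann, \emph{Properties of the moduli set of complete connected projective special real manifolds}, arXiv:1907.06791.

\bibitem[L3]{L3} D.~Lindemann, \emph{Special geometry of quartic curves}, arXiv:2206.12524.

\bibitem[M]{M} G.~Magn\'usson, \emph{The geometry of K\"ahler cones}, arXiv:1211.6934.

\end{thebibliography}
\end{document}
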